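# Computing upper cluster algebras without coprimality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matherne and Muller gave an algorithm that presents an upper cluster algebra $U$, provided that $U$ is totally coprime and finitely generated. We give a version that converges for every finitely generated $U$. Over a field of characteristic zero, we prove that a reddening sequence forces finite generation, for arbitrary geometric coefficients. Our main theorem concerns quivers with a reddening sequence that satisfy a mild arithmetic condition. For these, $U$ is obtained from its principal-coefficient version by setting the coefficients equal to $1$. This gives an algorithm that always halts on such quivers, and shows that theta functions form a basis of $U$ with no rank or convexity assumption. We also exhibit an upper cluster algebra that is not a Krull domain.

## 1. Introduction

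### 1.1 Notation

Let $\tilde B$ be an $N\times n$ integer matrix with columns $b_1,\dots,b_n$, whose top $n\times n$ block $B$ is skew-symmetrizable. Its *corank* is $n-\operatorname{rank}\tilde B$. The ground ring $\Bbbk$ is $\mathbb Z$ or a field of characteristic zero. The frozen variables $x_{n+1},\dots,x_N$ are inverted.

Seeds are indexed by the vertices $s$ of the $n$-regular tree, with initial vertex $0$. A seed has a matrix $\tilde B_s$, a cluster $\mathbf x_s=(x_1,\dots,x_N)$, a Laurent ring $L_s$ and a torus $T_s=\operatorname{Spec}L_s$. Put $f_s=x_1\cdots x_n$ and $f=f_0$. With $\hat y_k=x^{b_k}$, the exchange relation is
$$x_kx_k'=x^{[-b_k]_+}(1+\hat y_k).$$

For a set $\Sigma$ of seeds let $U_\Sigma=\bigcap_{s\in\Sigma}L_s$. Taking all seeds gives the upper cluster algebra $U=U(\tilde B)$, which contains the cluster algebra $\mathcal A$. Taking one seed and its $n$ neighbours gives an *upper bound*.

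Two distinct mutable indices $i,j$ *collide* in a seed if $b_i,b_j\ne0$ and $lb_i=l'b_j$ for some odd integers $l,l'$. Equivalently, $1+\hat y_i$ and $1+\hat y_j$ have a common irreducible factor in the complex Laurent ring. Proportional nonzero columns always satisfy $b_{ij}=b_{ji}=0$.

We call $B$ *reddening* if it has a reddening (green-to-red) sequence, that is, if some cluster has $g$-vectors $-e_1,\dots,-e_n$.

### 1.2 Previous results

Matherne and Muller [MM] compute an upper bound by repeated saturation. They assume *total coprimality*: no seed has two linearly dependent columns. Then the upper bound equals $U$ by [BFZ], and their algorithm succeeds whenever $U$ is finitely generated. The best later results known to me are these.

* Locally acyclic cluster algebras are finitely generated [Mu1]. Pompili and Smertnig [PS] compute presentations and finite sets of Laurent charts for the subclass of Banff seeds, with no rank assumption.
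* For reddening $B$, Gross, Hacking, Keel and Kontsevich prove finite generation and the theta basis theorem for principal coefficients and for very general coefficients. They obtain $U(\tilde B)$ itself when the columns of some $\tilde B_s$ lie in a strictly convex cone [GHKK, §0.3, Proposition 0.14].
* Cheung, Magee, Mandel and Muller [CMMM] prove that theta functions stay linearly independent when coefficients are specialized. This does not show that they span $U$. Specialization from principal coefficients is in fact not surjective for the Markov quiver [MM, §7.1].
* For upper Laurent phenomenon algebras, Fei [Fe, Theorem C.15] obtains a projective model with finitely generated Cox ring, provided some regular function has a Newton vertex that is negative in every mutable coordinate.

### 1.3 New results

The first theorem is elementary. It removes total coprimality from the convergence theorem of [MM], and shows that the algorithm has to change for this to be possible.

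**Theorem A.** *Let $\Bbbk=\mathbb Z$ or $\mathbb Q$.*

1. *From any $\tilde B$ one can compute presentations of algebras $S_1,S_2,\ldots\subseteq L_0$ with the following property: $S_d=U$ for all large $d$ if and only if $U$ is finitely generated.*
2. *If some seed has a collision, then $U$ differs from every upper bound.*
3. *For the coefficient-free oriented $4$-cycle with doubled arrows, $U$ is not a Krull domain, and $U\neq U_\Sigma$ for every finite $\Sigma$.*

Say that $U$ has *enough functions* if no nonzero linear form on $\mathbb R^N$ is nonnegative on all exponents occurring in the initial Laurent expansions of elements of $U$.

**Theorem B.** *Over $\mathbb C$, the algebra $U$ has enough functions if and only if it is finitely generated with canonical Gorenstein singularities. In particular, if $B$ is reddening, then $U(\tilde B)$ is finitely generated over every field of characteristic zero, whatever the frozen rows.*

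The main theorem uses the following condition.

> **(T)** In every seed, colliding columns are equal up to sign.

Mutation preserves the gcd of each column. So (T) holds whenever the gcd of every nonzero initial column is a power of $2$, including $1$. For example, it holds if every mutable vertex of the quiver is joined to some vertex by exactly one or two arrows.

**Theorem C.** *Let $\Bbbk$ be a field of characteristic zero, and let $B$ be skew-symmetric and reddening. Suppose that $\tilde B$ satisfies (T) or has corank at most $2$. Let $\hat B$ be any matrix of rank $n$ obtained by appending frozen rows to $\tilde B$, with new variables $p_1,\dots,p_r$. Then specialization gives an isomorphism*
$$U(\hat B)/(p_1-1,\dots,p_r-1)\;\cong\;U(\tilde B).$$

**Corollary D.** *Let $\tilde B$ be as in Theorem C.*

1. *The following algorithm over $\mathbb Q$ always halts and returns a presentation of $U$. Append an identity matrix to $\tilde B$, run the Matherne–Muller algorithm, and set the new variables equal to $1$ in the output.*
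2. *One can compute a finite set $\Sigma$ such that $U=U_\Sigma$ over both $\mathbb Q$ and $\mathbb Z$. Hence there is an algorithm over $\mathbb Z$ that halts, with a presentation of $U$, exactly when $U$ is finitely generated over $\mathbb Z$.*
3. *The theta functions of [GHKK] form a basis of $U$ over any field of characteristic zero.*

This applies, for example, to the coefficient-free algebras of all closed surfaces with at least two punctures, whose quivers are reddening [Mi]. The reddening hypothesis cannot be dropped from Theorem C: the Markov quiver satisfies (T) and has corank one.

**What is not proved.** Theorem A(1) gives no stopping rule for arbitrary seeds. Theorems B and C are not claimed over $\mathbb Z$. I do not know whether (T) is needed in corank at least $3$.

**Sources of ideas.** The saturation step is from [MM], and the use of the volume form follows [GHK]. That enough functions should give canonical singularities is an argument of Keel, presented in [CMMM]. The reflections in §5 were suggested by the Weyl group actions in [GS] and [Na].

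For a field $\Bbbk$ we have $U_\Bbbk=U_{\mathbb Q}\otimes\Bbbk$, because tensoring with a free module commutes with intersections. So it suffices to prove Theorems B and C over $\mathbb C$.

## 2. Cluster divisors and Theorem A

A *cluster divisor* is the normalized valuation $\nu$ of a height-one prime of some $L_s$. We then say that $\nu$ *lies on* $T_s$. The algebra $U$ consists of the functions on which every cluster divisor is nonnegative.

If $\mathcal A\subseteq S\subseteq U$, then $S[1/f_s]=L_s$. Hence the cluster divisors correspond to the height-one primes of $S$ that avoid some $f_s$. A cluster divisor $\nu$ lies on $T_s$ if and only if $\nu(f_s)=0$.

We use the following result of [BFZ, Corollary 1.7, Proposition 1.8].

> **(BFZ)** If no column is zero and no seed has a collision, then $U$ equals each of its upper bounds. This holds in particular if $\tilde B$ has rank $n$.

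**Lemma 2.1.** *The following are equivalent.*

(a) *$U=U_\Sigma$ for a finite set $\Sigma$.*

(b) *$U$ is a Krull domain.*

(c) *Only finitely many cluster divisors do not lie on $T_0$.*

*They hold if $U$ is Noetherian. In case (a), every height-one prime of $U$ is a cluster divisor lying on some $T_s$ with $s\in\Sigma$.*

*Proof.* In case (a), the divisors on the tori $T_s$, $s\in\Sigma$, form a family of finite character that defines $U$. So $U$ is Krull, and the family contains the valuations of all height-one primes [Ma, Theorem 12.3]. If $U$ is Krull or Noetherian, then $f$ lies in finitely many height-one primes, which gives (c). Given (c), let $\Sigma$ consist of $0$ and one seed for each of the finitely many remaining divisors. ∎

*Proof of Theorem A(1).* Let $\Sigma_d$ be the set of seeds within distance $d$ of $0$. Let $A_d$ be generated by their variables and the inverses of the frozen variables. For a finitely generated algebra $S$ with $A_d\subseteq S\subseteq U_{\Sigma_d}$, put
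$$\mathbb D_d=(f_s:s\in\Sigma_d)\subseteq S,\qquad \Phi_d(S)=S\big[f^{-1}(fS:\mathbb D_d^\infty)\big].$$
A presentation of $\Phi_d(S)$ is computable by Gröbner bases, as in [MM, §5]. Since $S[1/f_s]=L_s$ for $s\in\Sigma_d$,
$$f^{-1}(fS:\mathbb D_d^\infty)=f^{-1}S\cap U_{\Sigma_d}.$$
By induction on $j$,
$$f^{-j}S\cap U_{\Sigma_d}\subseteq\Phi_d^{\,j}(S)\subseteq U_{\Sigma_d}.\tag{2.1}$$
In particular, $\Phi_d(S)=S$ if and only if $S=U_{\Sigma_d}$.

Define $S_d=\Phi_d^{\,d}(A_d)$. Suppose $U$ is finitely generated. For large $d$ we have $U_{\Sigma_d}=U$ by Lemma 2.1, and $f^{-d}A_d$ contains a generating set of $U$. Then $S_d=U$ by (2.1). The converse holds because each $S_d$ is finitely generated. ∎

*Proof of Theorem A(2).* Upper bounds commute with flat base change, so we may work over $\mathbb C$.

The unit group of $L_s[1/f_t]=L_t[1/f_s]$, modulo $\mathbb C^*$, is free. Its rank is $N$ plus the number of divisors on $T_s$ that are not on $T_t$. That number is therefore symmetric in $s$ and $t$. It follows that the number $e\le\infty$ of cluster divisors not on $T_s$ is independent of $s$.

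Let $c_k$ be the gcd of the $k$-th column, which is also independent of the seed. The divisors on $T_{\mu_ks}$ that are not on $T_s$ are given by the $c_k$ irreducible factors of $1+\hat y_k$. Each has $\nu(\mathbf x_s)=e_k$. If $U$ equals an upper bound, Lemma 2.1 gives $e=\sum_kc_k$.

If $i,j$ collide in a seed $t$, a common factor of their binomials defines a divisor on $T_{\mu_i\mu_jt}$ with $\nu(\mathbf x_t)=e_i+e_j$. Then $e>\sum_kc_k$. ∎

*Proof of Theorem A(3).* Take the quiver $1\Rightarrow2\Rightarrow3\Rightarrow4\Rightarrow1$. Mutating at $1$ and $3$, or at $2$ and $4$, only reverses the arrows. Put $(X_0,Y_0)=(x_1,x_3)$ and $(X_1,Y_1)=(x_2,x_4)$. Alternating the two operations gives clusters $\{X_k,Y_k,X_{k+1},Y_{k+1}\}$ with
$$X_{k-1}X_{k+1}=Y_{k-1}Y_{k+1}=X_k^2+Y_k^2.$$
Thus $X_{k+1}/Y_{k+1}=Y_{k-1}/X_{k-1}$.

Fix $l\ge1$. Let $\nu_l$ be the divisor given by a prime factor of $X_l^2+Y_l^2$ on the torus of $\{X_l,Y_l,X_{l+1},Y_{l+1}\}$. All ratios $X_k/Y_k$ are units for $\nu_l$. The numbers $u_k=\nu_l(X_k)$ therefore satisfy
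$$u_{k-1}+u_{k+1}\ge2u_k,\qquad u_{l+1}=u_l=0,\qquad u_{l-1}=1.$$
By convexity, $\nu_l(x_1)\ge l$. So $x_1$ vanishes on infinitely many cluster divisors, and Lemma 2.1 applies. ∎

## 3. Finite generation

In §§3–5 we work over $\mathbb C$. The form
$$\Omega=d\log x_1\wedge\dots\wedge d\log x_N$$
is the same in every cluster, up to sign. It therefore has order $0$ along every cluster divisor.

A *divisorial* valuation is the valuation of a prime divisor on a normal birational model. A valuation is *monomial* in $y_1,\dots,y_N$ if its value on each Laurent polynomial in the $y_i$ is the minimum of its values on the terms.

**Lemma 3.1.** *Let $\nu$ be a divisorial valuation of $\mathbb C(y_1,\dots,y_N)$. If $\bigwedge_id\log y_i$ has a pole along $\nu$, then the pole is simple and $\nu$ is monomial in $y_1,\dots,y_N$, with nonzero weight vector.*

*Proof.* If all $y_i$ are units, the form is regular. Otherwise, after a $GL_N(\mathbb Z)$ change of monomials, $\nu(y_1)>0$ and $\nu(y_i)=0$ for $i>1$. The form then has at most a simple pole, with residue $\nu(y_1)\bigwedge_{i>1}d\log\bar y_i$. If this is nonzero, then $\bar y_2,\dots,\bar y_N$ are algebraically independent. So every nonzero Laurent polynomial in $y_2,\dots,y_N$ is a unit, and $\nu$ is monomial. ∎

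Suppose $B$ is reddening. We combine the separation formula [FZ, Corollary 6.3] with the facts that $F$-polynomials have nonnegative coefficients and constant term $1$ [GHKK]. For any frozen rows, this gives:

> **(R)** There is a cluster whose mutable variables $x_1^*,\dots,x_n^*$, suitably ordered, have the following property. The initial Laurent expansion of $x_i^*$ has nonnegative coefficients and contains a term $x_i^{-1}M_i$, where $M_i$ is a Laurent monomial in the frozen variables.

Thus the $x_i$, the $x_i^*$ and the inverses of the frozen variables already show that $U$ has enough functions.

*Proof of Theorem B.* Suppose $U$ has enough functions. By compactness of the sphere, finitely many elements of $U$ witness this. Let $A\subseteq U$ be generated by these elements, the initial variables and the inverses of the frozen variables. Then $A[1/f]=L_0$.

Choose a projective resolution $Y\to\operatorname{Spec}A$ that is an isomorphism over $T_0$, such that $Y\setminus T_0$ is a simple normal crossings divisor. Put $D=\operatorname{div}_Y\Omega$. By Lemma 3.1, a pole of $\Omega$ on $Y$ would give a nonzero monomial valuation that is nonnegative on $A$. There is none, so $D\ge0$.

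A cluster divisor $\nu$ is nonnegative on $A$, so it has a centre on $Y$. If the centre had codimension $c\ge2$, the regular top form $\Omega$ on the smooth variety $Y$ would vanish to order at least $c-1$ along $\nu$. Hence $\nu$ is a prime divisor on $Y$, and it is not a component of $D$.

Let $Z$ be the sum of the components of $Y\setminus T_0$ that are not cluster divisors. The prime divisors of $Y\setminus Z$ are exactly the cluster divisors, so
$$U=\mathcal O(Y\setminus Z).$$
The pair $(Y,\tfrac12Z)$ is klt. The divisor $G=2D+Z$ is effective, has support $Z$, and is linearly equivalent to $2(K_Y+\tfrac12Z)$.

The relative log canonical algebra of a klt pair with rational boundary under a projective birational morphism is finitely generated [BCHM, Theorem 1.2]. Hence $\bigoplus_{j\ge0}H^0(Y,jG)$ is a finitely generated $A$-algebra. It surjects onto $\bigcup_jH^0(Y,jG)=U$, so $U$ is finitely generated.

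Now suppose only that $U$ is finitely generated. It is normal, and by Lemma 2.1 the form $\Omega$ freely generates its canonical module. The discrepancy of a divisor $\nu$ over $\operatorname{Spec}U$ is therefore $\operatorname{ord}_\nu\Omega$.

If $U$ has enough functions, all discrepancies are nonnegative by Lemma 3.1. So the singularities are canonical, hence Cohen–Macaulay [KM, Theorem 5.22], hence Gorenstein.

If $U$ does not have enough functions, the linear forms that are nonnegative on the exponents of a finite generating set form a nonzero rational cone. A primitive vector in this cone gives a toric divisor over $\operatorname{Spec}U$ of discrepancy $-1$. ∎

## 4. The specialized algebra is normal

Let $B$ be reddening, let $\hat B$ be as in Theorem C, and put $R=U(\hat B)$. Let $\hat B^{(j)}$ be $\hat B$ without the rows of $p_1,\dots,p_j$, let $\Omega_j$ be its volume form, and put
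$$R_j=R/(p_1-1,\dots,p_j-1).$$
Setting frozen variables equal to $1$ commutes with mutation. So there is a map $R_j\to U(\hat B^{(j)})$ whose image contains the cluster algebra. Moreover $R_j[1/f]$ is the initial Laurent ring of $\hat B^{(j)}$.

**Proposition 4.1.** *Each $R_j$ is a finitely generated normal Gorenstein domain whose canonical module is freely generated by $\Omega_j$. The map $R_j\to U(\hat B^{(j)})$ is injective.*

*Proof.* The second assertion follows from the first by inverting $f$. The case $j=0$ is Theorem B. Assume the result for $j$, and put $p=p_{j+1}$ and $q=p-1$.

Let $\nu$ be the valuation of a minimal prime of $qR_j$. The form $(p/q)\Omega_j$ has a pole along $\nu$. It is the logarithmic volume form of the coordinates obtained by replacing $p$ with $q$. By Lemma 3.1, $\nu$ is monomial in those coordinates. It is zero on all frozen variables, since they are units.

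Multiply $x_i^*$ by a large power of $p$ and substitute $p=1+q$. By (R), nothing cancels, and the result contains $x_i^{-1}$ times a monomial in the other frozen variables. Hence
$$0\le\nu(x_i^*)\le-\nu(x_i)\le0.$$
So $\nu(f)=0$. In the Laurent ring $R_j[1/f]$ the element $q$ is prime. Thus $R_{j+1}$ has a single minimal prime and is reduced there. It is Cohen–Macaulay, so it is a domain.

By adjunction, $R_{j+1}$ is Gorenstein. Its dualizing module is generated by the residue of $(p/q)\Omega_j$, which is $\pm\Omega_{j+1}$.

Let $\bar R$ be the normalization of $R_{j+1}$, and let $\mathfrak c$ be the conductor. Duality for finite maps gives $\omega_{\bar R}=\mathfrak c\,\Omega_{j+1}$. By Lemma 3.1 and (R), the form $\Omega_{j+1}$ has no pole on $\operatorname{Spec}\bar R$. So $1\in\mathfrak c$, and $R_{j+1}$ is normal. ∎

## 5. Proof of Theorem C

From now on $B$ is skew-symmetric and reddening. Muller proved that reddening quivers are closed under mutation and under passing to full subquivers [Mu2, §3]. So (R) holds with any seed $s$ as initial seed. Write $s^*$ for the seed it provides.

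Put $S=R_r$, so that $\mathcal A\subseteq S\subseteq U$. Since $S$ is normal, it suffices to prove:

> $(*)$ Every height-one prime of $S$ is a cluster divisor.

We will attach to a counterexample a cone of gradings, and then find a cluster that is incompatible with this cone.

### 5.1 Mutation formulas and gradings

Regard $\mathbb R^n$ as a subspace of $\mathbb R^N$. Fix a seed and a mutable index $k$, and let primes denote data after mutation at $k$. For $\sigma=\pm1$ define linear involutions
$$F_\sigma a=a+(a\cdot[\sigma b_k]_+-2a_k)e_k\quad(a\in\mathbb R^n),$$
$$E_\sigma m=m+m_k([\sigma b_k]_+-2e_k)\quad(m\in\mathbb R^N).$$
The mutation rules and skew-symmetry give
$$\tilde B'F_\sigma=E_\sigma\tilde B,\qquad (x')^{E_\sigma m}=x^m(1+\hat y_k^{-\sigma})^{-m_k},\qquad a\cdot b_k=-(\tilde Ba)_k.\tag{5.1}$$

The *tropical mutation* of $a\in\mathbb R^n$ replaces $a_k$ by $-a_k+\min(a\cdot[b_k]_+,\,a\cdot[-b_k]_+)$. It equals $F_\sigma a$ whenever $\sigma(\tilde Ba)_k\ge0$.

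**Lemma 5.1.** *Let $v_s\in\mathbb R^n_{\ge0}$ be vectors, one for each seed, related by tropical mutation. Then they are all zero.*

*Proof.* Let $v$ be the monomial valuation with initial weights $v_0$, and weight zero on frozen variables. There is no cancellation in subtraction-free expressions, so $v(\mathbf x_s)=v_s$ for all $s$. By (R), $0\le v(x_i^*)\le-v(x_i)\le0$. ∎

Let $K=\ker\tilde B\subseteq\mathbb R^n$. For $w\in K$, give the initial mutable variables degrees $w_i$ and the frozen variables degree $0$. By (5.1), all exchange relations are homogeneous, also after appending frozen rows. Write $\deg_w$ for this degree, and $w(s)$ for the vector of degrees in the seed $s$. Then $w\mapsto w(s)$ is an isomorphism $K\to\ker\tilde B_s$. By (R),
$$w(s^*)=-w(s)\quad\text{up to the order of the entries.}\tag{5.2}$$
The torus with cocharacter lattice $K\cap\mathbb Z^n$ acts on $U$ and on every $R_j$. *Homogeneous* will mean homogeneous for this action.

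### 5.2 Binomial valuations

Fix a seed $s$, a primitive vector $m\in\mathbb Z^N$ and $c\in\mathbb C^*$. Complete $z=x^m$ to a basis $z,t_2,\dots,t_N$ of the group of Laurent monomials. For $\eta\in\mathbb R^N$ with $\eta\cdot m=0$, let $\nu_\eta$ be the valuation that is monomial in $z-c,t_2,\dots,t_N$ and satisfies
$$\nu_\eta(z-c)=1,\qquad \nu_\eta(x^a)=\eta\cdot a.$$

Let $0\neq g\in L_s$. Multiply $g$ by a power of $z$ and expand it in $z-c,t_2,\dots,t_N$. This shows that $\eta\mapsto\nu_\eta(g)$ is a minimum of affine functions, hence concave. If $g$ is homogeneous and $m$ is proportional to a nonzero column, it also shows that
$$\nu_{\eta+w(s)}(g)=\nu_\eta(g)+\deg_wg\qquad(w\in K).\tag{5.3}$$

**Lemma 5.2.** *Let $\nu$ be divisorial, with $\operatorname{ord}_\nu\Omega=0$ and $\nu(z-c)>0$. Then $\nu=\nu_\eta$ for $\eta=\nu(\mathbf x_s)$. If also $\nu(x^a-c')>0$ for some $c'\in\mathbb C^*$, then $a\in\mathbb Zm$.*

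*Proof.* The logarithmic volume form of $z-c,t_2,\dots,t_N$ is $\pm\frac z{z-c}\Omega$. So the first assertion follows from Lemma 3.1.

For the second, write $x^a=z^lt^b$. Replacing $a$ by $-a$ and $c'$ by $1/c'$, we may assume $l\ge0$. If $b\ne0$, the expansion of $x^a-c'$ has constant term $-c'$, so its valuation is at most $0$. ∎

### 5.3 Reduction to a divisor on which all mutable variables vanish

We prove $(*)$ by induction on $n$, first for all matrices of corank at most $2$, and then for all matrices satisfying (T). The case $n=0$ is trivial. Let $\mathfrak p$ be a height-one prime of $S$, with valuation $\nu$.

Suppose that a mutable variable $x_k$ of some seed $s$ is not in $\mathfrak p$. Freeze $x_k$ in $\tilde B_s$ and $\hat B_s$, obtaining $\tilde B^\dagger$ and $\hat B^\dagger$. The new quiver is reddening, and $\hat B^\dagger$ has full rank. Both (T) and the bound on the corank pass to $\tilde B^\dagger$.

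We claim that $R[1/x_k]=U(\hat B^\dagger)$. The inclusion $\subseteq$ is clear. By (BFZ) and Lemma 2.1, each height-one prime of $R$ lies on the torus of $s$ or of a neighbour of $s$. If it lies on the torus of $\mu_ks$ and avoids $x_k$, then it also lies on the torus of $s$. So every height-one prime of the normal ring $R[1/x_k]$ lies on a torus of $\hat B^\dagger$. This gives $\supseteq$.

Thus $S[1/x_k]$ is the specialized algebra for the frozen seed. By induction, $\mathfrak p$ is a cluster divisor.

It remains to derive a contradiction from the assumption
$$\nu(x)\ge1\quad\text{for every mutable cluster variable }x.\tag{5.4}$$
Under (5.4) no seed has a zero column, since such a column gives $x_kx_k'=2$.

### 5.4 The valuation is almost a grading

For a seed $s$, put
$$u=\nu(\mathbf x_s)\in\mathbb Z^n_{\ge1},\qquad I=\{k:\nu(1+\hat y_k)>0\}.$$
The frozen coordinates of $u$ are zero. Write $\mathbf 1_J$ for the indicator vector of a set $J$.

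**Lemma 5.3.** *Suppose that $\tilde B_su\neq0$ or $I\ne\emptyset$. Then $\nu=\nu_u$ for some $m$ and $c$ as in §5.2. The vector $\tilde B_su$ and the columns $b_k$, $k\in I$, are multiples of $m$. For $i,k\in I$ we have $m_k=0$, $b_{ik}=0$ and $\nu(1+\hat y_k)=1$.*

*Proof.* Extend $\hat B$ to a square skew-symmetric matrix, and mutate the whole square matrix. The two-form
$$\omega=\tfrac12\sum_{i,j}b_{ij}\,d\log x_i\wedge d\log x_j$$
is then independent of the seed [GSV2]. By Lemma 2.1 it is regular in codimension one on $\operatorname{Spec}R$, hence on the smooth locus.

The discrete valuation ring $S_{\mathfrak p}$ is the quotient of a local ring of $R$ by a regular sequence. So $\operatorname{Spec}R$ is smooth at $\mathfrak p$, and the restriction of $\omega$ to $\operatorname{Spec}S$ is regular at $\mathfrak p$.

Write $x_i=\pi^{u_i}\xi_i$, where $\pi$ is a uniformizer and the $\xi_i$ are units. By skew-symmetry, $h=x^{\tilde B_su}=\xi^{\tilde B_su}$ is a unit. Substitution shows that the residue of the restricted form is $\pm d\log\bar h$. This vanishes, so $\bar h\in\mathbb C^*$.

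Similarly, $x^{b_k}$ has residue $-1$ for $k\in I$. So some nontrivial monomial has constant residue, and therefore so does a primitive monomial $x^m$. We have $\operatorname{ord}_\nu\Omega=0$ by Proposition 4.1. Lemma 5.2 now gives the first two assertions. The rest follows because $b_{kk}=0$ and $1+z^l$ has simple roots. ∎

It follows that mutation at $k$ changes $u$ into its tropical mutation, plus $e_k$ if $k\in I$. Also $k\in I$ if and only if $k\in I'$, because $\hat y_k'=\hat y_k^{-1}$.

**Lemma 5.4.** *In every seed, $\tilde B_su=\tilde B_s\theta$ for some $\theta\in[0,1]^n$ supported on $I$.*

*Proof.* Call a seed *bad* if this fails. In a seed with $\tilde B_su\ne0$, choose the sign of $m$ so that $\tilde B_su\in\mathbb R_{>0}m$, and put
$$I^+=\{i\in I:b_i\in\mathbb R_{>0}m\},\qquad v=u-\mathbf 1_{I^+}.$$
The possible vectors $\tilde B_s\theta$ form a segment in $\mathbb Rm$ that contains $0$ and has upper end $\tilde B_s\mathbf 1_{I^+}$. So a seed is bad exactly when $\tilde B_su\neq0$ and $\tilde B_sv\in\mathbb R_{>0}m$.

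Let $s$ be bad, and write $\tilde B$ for $\tilde B_s$. We show that $\mu_ks$ is bad, and that $v'$ is the tropical mutation of $v$. Choose $\sigma$ with $\sigma m_k\ge0$. The tropical mutations of $u$ and $v$ are then $F_\sigma u$ and $F_\sigma v$.

*Case $k\notin I$.* Here $u'=F_\sigma u$, so $\tilde B'u'$ is a positive multiple of $m'=E_\sigma m$.

Let $i\in I^+$. Then $\sigma b_{ik}=-\sigma b_{ki}\le0$, so $F_\sigma e_i=e_i$. By (5.1),
$$b_i'=E_\sigma b_i\in\mathbb R_{>0}m',\qquad \hat y_i'=\hat y_i(1+\hat y_k^{-\sigma})^{-b_{ki}}.$$
If $m_k=0$, the exponent $b_{ki}$ is zero. Otherwise $\nu(\hat y_k^{-\sigma})=\sigma(\tilde Bu)_k>0$. In both cases $\hat y_i'$ has residue $-1$.

Thus $I^+\subseteq(I')^+$. This used only $\tilde Bu\ne0$ and $k\notin I$, so the reverse inclusion holds by symmetry. Hence $v'=F_\sigma v$, and $\tilde B'v'=E_\sigma\tilde Bv\in\mathbb R_{>0}m'$.

*Case $k\in I$.* Here $m_k=0$, $E_\sigma m=m$ and $u'=F_\sigma u+e_k$. For $i\in I\setminus\{k\}$ we have $F_\sigma e_i=e_i$, $b_i'=b_i$ and $\hat y_i'=\hat y_i$. Thus $I\subseteq I'$, and $I'=I$ by symmetry.

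Since $b_k'=-b_k$, the indices $i\in I'$ with $b'_i\in\mathbb R_{>0}m$ form the set $J=I^+\triangle\{k\}$. We have $\mathbf 1_J=F_\sigma\mathbf 1_{I^+}+e_k$. Therefore
$$u'-\mathbf 1_J=F_\sigma v,\qquad\tilde B'F_\sigma v=\tilde Bv\in\mathbb R_{>0}m.$$
It follows that $\tilde B'u'\in\mathbb R_{>0}m$, that $(I')^+=J$ and $v'=F_\sigma v$, and that $\mu_ks$ is bad.

So if one seed is bad, all seeds are, and the nonzero vectors $v$ are related by tropical mutation. They are nonnegative by (5.4). This contradicts Lemma 5.1. ∎

### 5.5 A cone of gradings

The prime $\mathfrak p$ is minimal over $x_1$, so it is homogeneous. Define
$$C=\{w\in K:\ \deg_wg\le0\text{ for all homogeneous }g\in S\setminus\mathfrak p\}.$$
Since $S/\mathfrak p$ is a finitely generated domain, $C$ is a rational polyhedral cone.

**Lemma 5.5.** *The cone $C$ contains no line. For each seed $s$ there is a nonzero $w_s\in C$ with $w_s(s)\ge0$.*

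*Proof.* Suppose $\pm w\in C$, with $w$ integral. The corresponding one-parameter group fixes $V(\mathfrak p)$ pointwise. At a general point of $V(\mathfrak p)$, the variety $\operatorname{Spec}S$ is smooth, and the group acts trivially on a hyperplane of its tangent space. It acts with determinant $1$, because it preserves the nonvanishing form $\Omega$. So it acts trivially on the tangent space, hence on $\operatorname{Spec}S$. Thus $w=0$.

By Lemma 5.4 we can write $u=\theta+w(s)$ with $w\in K$. Then $w(s)\ge0$ by (5.4). Suppose $w=0$. Then $u=(1,\dots,1)$ and $I=\{1,\dots,n\}$, so the principal part of $\tilde B_s$ vanishes. This gives $\nu(x_k')=0$, contrary to (5.4). Hence $w\ne0$.

To see that $w\in C$, we show that $\nu(g)\ge\deg_wg$ for every homogeneous $g\in S$.

If $I=\emptyset$, then $u=w(s)$, so each Laurent monomial of $g$ has valuation $\deg_wg$.

If $I\neq\emptyset$, then (5.3) gives $\nu(g)=\nu_\theta(g)+\deg_wg$. For $J\subseteq I$, mutate $s$ once at each index of $J$; these mutations commute. The valuation $\nu_{\mathbf 1_J}$ is zero on every variable of the resulting cluster, so it is nonnegative on $U$. Since $\theta$ is a convex combination of the vectors $\mathbf 1_J$, concavity gives $\nu_\theta(g)\ge0$. ∎

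### 5.6 Corank at most two

Choose a linear form $\gamma$ on $K$ that is positive on $C\setminus\{0\}$. The cone $P_s=\{w\in K:w(s)\ge0\}$ contains no line. It contains $w_s$, where $\gamma>0$. By (5.2) it also contains $-w_{s^*}$, where $\gamma<0$. So $P_s$ contains a nonzero vector of $\ker\gamma$. This is impossible if $\dim K\le1$.

If $\dim K=2$, write $\ker\gamma=\mathbb R\ell$. For every $s$, either $\ell(s)\ge0$ or $\ell(s)\le0$. By (5.2) both signs occur, so the sign changes under some mutation, say at $k$. That mutation alters only the $k$-th entry. Hence $\ell(s)$ is supported on $k$, and $b_k=0$, a contradiction.

This proves $(*)$, and Theorem C, in corank at most $2$.

### 5.7 Under (T), the cone is generated by roots

Assume (T). Call $\alpha\in K$ a *root* if $\alpha(s)=e_i-e_j$ for some seed $s$ and some $i\ne j$.

**Lemma 5.6.** *Every extremal ray of $C$ is spanned by a root.*

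*Proof.* Let the integral vector $\alpha$ span an extremal ray. The degrees of the homogeneous $g\in S\setminus\mathfrak p$ generate the polar cone of $C$, in which $\alpha$ defines a facet. So those with $\deg_\alpha g=0$ span the hyperplane $\alpha^\perp\subset K^*$.

*Step 1: a matrix of corank one.* The vector $\hat B\alpha$ is nonzero and supported on the appended rows. Replace $p_1,\dots,p_r$ by another basis of their group of Laurent monomials, so that $\hat B\alpha$ is supported on the row of $p_1$. By the separation formula, this changes cluster variables only by frozen monomials. It therefore changes neither $R$ nor $S$.

The matrix $\hat B^{(1)}$ now has kernel $\mathbb R\alpha$. By §5.6, $R_1=U(\hat B^{(1)})$.

*Step 2: some height-one prime of $R_1$ contains all homogeneous elements of positive $\alpha$-degree.* Let $\mathfrak a\subset R_1$ be the ideal generated by these elements. It is nonzero by (5.2). Since $\alpha\in C$, it lies in the preimage $\mathfrak P$ of $\mathfrak p$. The local ring $O=(R_1)_{\mathfrak P}$ has dimension $r$. Let $\kappa$ be its residue field.

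Since $\hat B$ has full rank, there is a rational skew form $\Lambda$ with $\Lambda(\hat Be_k,a)=a_k$ for all $k\le n$. The Poisson bracket $\{x^a,x^b\}=\Lambda(a,b)x^{a+b}$ is log-canonical in every cluster [GSV1, Theorem 1.4], so it preserves $R$. Consider two kinds of derivations of $R$:

* the Euler derivations $x^a\mapsto(\chi\cdot a)x^a$, for rational $\chi$ orthogonal to the columns of $\hat B$;
* the derivations $\{\,\cdot\,,g\}$, for homogeneous $g\in R$ with $\deg_\alpha g=0$.

Both kinds preserve $\alpha$-degrees. For a vector $\lambda=(\lambda_1,\dots,\lambda_r)$ supported on the appended rows,
$$\sum_j\lambda_j\frac{\partial p_j}{p_j}=\begin{cases}\chi\cdot\lambda&\text{for the first kind,}\\(\deg_\beta g)\,g&\text{for the second kind, if }\lambda=\hat B\beta\text{ with }\beta\in K.\end{cases}\tag{5.5}$$
Taking $\lambda=\hat B\alpha$ shows that all these derivations kill $p_1$. They therefore act on $O$ and preserve $\mathfrak aO$.

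The identities (5.5) extend linearly from rational scalars to $\kappa$. Suppose that $\lambda\in\kappa^r$ makes the left side vanish in $\kappa$ for all our derivations. The first kind forces $\lambda=\hat B\beta$ for some $\beta\in\kappa^n$, and then $\tilde B\beta=0$. The second kind, applied to homogeneous lifts of elements $g\notin\mathfrak p$, forces $\beta\in\kappa\alpha$. So $\lambda_2=\dots=\lambda_r=0$.

Thus the matrix $(\partial p_j)$, with $\partial$ ranging over our derivations and $2\le j\le r$, has rank $r-1$ over $\kappa$. Taking $O$-linear combinations gives derivations $\partial_2,\dots,\partial_r$ that preserve $\mathfrak aO$ and satisfy $\partial_ip_j=\delta_{ij}$.

Let $\mathfrak q_1$ be a minimal prime over $\mathfrak aO$. For $2\le j\le r$, let $\mathfrak q_j$ be a minimal prime over $\mathfrak q_{j-1}+(p_j-1)$. In a Noetherian $\mathbb Q$-algebra, a derivation that preserves an ideal preserves its minimal primes [Se]. By induction, $\mathfrak q_{j-1}$ is stable under $\partial_j,\dots,\partial_r$. Since $\partial_j(p_j-1)=1$, it does not contain $p_j-1$.

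So $0\subsetneq\mathfrak q_1\subsetneq\dots\subsetneq\mathfrak q_r$, and $\mathfrak q=\mathfrak q_1\cap R_1$ has height one.

*Step 3: a collision.* Suppose no seed of $\hat B^{(1)}$ has a collision. By (BFZ) and Lemma 2.1, for every seed $s$ the prime $\mathfrak q$ lies on the torus of $s$ or of a neighbour. So it contains at most one variable of each cluster.

Hence each $\alpha(s)$ has at most one positive entry. By (5.2), it also has at most one negative entry. There are no zero columns, so $\alpha$ has exactly two nonzero entries, $\alpha_i>0>\alpha_j$. The columns $b_i,b_j$ are then proportional, so $b_{ij}=0$. Mutation at $j$ produces two positive entries, a contradiction.

So some $i,j$ collide in a seed $s$ of $\hat B^{(1)}$, whose kernel is $\mathbb R\alpha(s)$. Thus $\alpha(s)$ is proportional to $le_i-l'e_j$ with $l,l'$ odd. These indices also collide in $\tilde B_s$, so (T) gives $l=\pm l'$. After mutating at $j$ if necessary, $\alpha(s)$ is proportional to $e_i-e_j$. ∎

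### 5.8 Reflections

Let $\alpha$ be a root, with $\alpha(s)=e_i-e_j$. Then $b_i=b_j$ in the seed $s$.

*There are finitely many roots.* Choose an irreducible factor $z-c$ of $1+\hat y_i=1+\hat y_j$. It defines a cluster divisor on $T_{\mu_is}$ and one on $T_{\mu_js}$. By Lemma 5.2 these are $\nu_{e_i}$ and $\nu_{e_j}$. By (5.3),
$$\alpha=\nu_{e_i}(\mathbf x_0)-\nu_{e_j}(\mathbf x_0).$$
Since $S$ is Noetherian, cluster divisors take only finitely many values on $\mathbf x_0$. This proves the claim.

*Each root gives a symmetry.* Since $b_i=b_j$ and the principal part is skew-symmetric, exchanging the labels $i$ and $j$ fixes $\tilde B_s$. The field automorphism $\tau$ that exchanges $x_i$ and $x_j$ in the seed $s$ therefore permutes the clusters. For homogeneous $g$ we have $\deg_w(\tau g)=\deg_{\rho w}g$, where
$$\rho w=w-\big(w(s)_i-w(s)_j\big)\alpha.$$
This $\rho$ is a reflection with $\rho\alpha=-\alpha$. It permutes the roots, and it permutes the linear forms $w\mapsto\deg_wf_t$ as $t$ ranges over all seeds.

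Let $V$ be the span of the roots. It contains $C$ by Lemma 5.6. The reflections generate a group $W\subset GL(V)$ that permutes a finite spanning set, so $W$ is finite. Fix a $W$-invariant inner product on $V$. Define $\delta_t\in V$ by $(w,\delta_t)=\deg_wf_t$ for $w\in V$. The set of all $\delta_t$ is $W$-stable.

Since $C$ contains no line, there is $\zeta\in V$ with $(\zeta,w)<0$ for all $w\in C\setminus\{0\}$. Choose $t$ so that $(\zeta,\delta_t)$ is maximal on the orbit $W\delta_t$. For each root $\alpha\in C$,
$$0\ge(\zeta,\rho\delta_t)-(\zeta,\delta_t)=-\frac{2(\alpha,\delta_t)(\zeta,\alpha)}{(\alpha,\alpha)}.$$
Hence $(\alpha,\delta_t)\le0$. By Lemma 5.6, $\deg_wf_t\le0$ for every $w\in C$.

But Lemma 5.5 gives $w_t\in C$ with $\deg_{w_t}f_t=\sum_iw_t(t)_i>0$. This contradiction rules out (5.4), and completes the proof of Theorem C. ∎

## 6. Proof of Corollary D

(1) Let $\hat B$ be $\tilde B$ with an identity matrix appended. Over $\mathbb Q$, the algebra $U(\hat B)$ equals its initial upper bound by (BFZ), and it is finitely generated by Theorem B. The Matherne–Muller algorithm iterates $\Phi_1$, starting from $A_1$, until the ring stops growing. By (2.1) it halts with a presentation of $U(\hat B)$. By Theorem C, setting all $p_j=1$ gives a presentation of $U$, and no further relations are needed.

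(2) With a presentation of $U_{\mathbb Q}$ in hand, search for $d\ge n$ such that $\Phi_d(U_{\mathbb Q})=U_{\mathbb Q}$. By Lemma 2.1 and (2.1), the search ends, and then $U=U_{\Sigma_d}$ over $\mathbb Q$.

Over $\mathbb Z$, the only additional cluster divisors come from the ideals $\ell L_s$, where $\ell$ is a prime number. Such a divisor is unchanged by mutation at a nonzero column, because the exchange binomial is nonzero modulo $\ell$. Zero columns stay zero, and mutations at them commute with all mutations. So each of these divisors lies on a torus reached from $T_0$ by mutating at distinct zero columns. These seeds belong to $\Sigma_n$.

Hence $U=U_{\Sigma_d}$ over $\mathbb Z$ as well. By (2.1), iterating $\Phi_d$ from $A_d$ over $\mathbb Z$ stops exactly when $U$ is finitely generated, and it stops at $U$.

(3) The $g$-vectors of a reddening seed do not lie in a half-space. By [GHKK, Proposition 0.14], theta functions form a basis of the upper cluster algebra with principal coefficients. Multiplication by Laurent monomials in the principal coefficients permutes this basis freely. One representative from each orbit therefore gives a basis over $\Bbbk[p_1^{\pm1},\dots,p_r^{\pm1}]$. By Theorem C, its specialization is a $\Bbbk$-basis of $U$. ∎
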